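# The Cost of Certifying Programs as Differentially Private

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether a given program is differentially private is intractable. Verification tools avoid this difficulty by asking the programmer to rewrite the program and supply a proof. We show that rewriting cannot always succeed: for every sound, efficient verifier there is a task that has an efficient private program but no efficient program that the verifier certifies.

Unless coNP ⊆ MA, this happens already for a single query of sensitivity one on $n$ records. For any fixed $\gamma>0$ and $\varepsilon=n^{-\gamma}$, the Laplace mechanism has error $O(n^\gamma)$, while every certified program has error $\Omega(n)$. The assumption is also necessary. We obtain separations for constant $\varepsilon$ as well. Under a standard cryptographic assumption, we obtain them for tasks on independent samples, where no polynomial number of samples helps. Finally, under standard derandomization, a programming language for private polynomial-time programs can answer all sensitivity-one queries if and only if a p-optimal propositional proof system exists.

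## 1 Introduction

Differential privacy [DMNS06] is a promise about a program's behavior on all possible datasets. Proofs of this promise are easy to get wrong [LSL17], and so there has been a long effort to have them checked by machine. The resulting tools include type systems [RP10], program logics [BKOZ12] and automated provers [ZK17].

Gaboardi, Nissim and Purser [GNP20] showed that these tools cannot be both efficient and complete. Even for loop-free programs, deciding pure differential privacy is $\mathrm{coNP}^{\#\mathrm P}$-complete, and approximating the privacy parameters is coNP-hard.

Their results concern programs chosen by an adversary. A programmer has a task to solve and is free to choose the program. She loses nothing when a tool rejects one program, provided that it accepts another of similar accuracy. Accordingly, frameworks for privacy are judged by the tasks they can express [GHV24], and when an algorithm is out of reach the usual response is to design a stronger logic. The known hardness results leave open that some logic, or ZFC itself, suffices for every efficiently solvable task.

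In this paper we show that, under standard assumptions, none does. We place no restriction on the form of the program or of the proof. We require only that the program be efficient and that its proof of privacy be short and efficiently checkable. No proof of accuracy is required. To our knowledge these are the first lower bounds on accuracy that hold for all such verifiers.

### 1.1 Contributions

Call a program *certified* if it has polynomial size and the verifier accepts a polynomial-size proof of its privacy. The first three results hold for every sound verifier, assuming coNP ⊄ MA. This assumption holds unless the polynomial hierarchy collapses. Below, $\gamma>0$ is an arbitrarily small constant.

- **Low-sensitivity queries.** There are efficiently computable queries of sensitivity one on which every program certified with $\varepsilon,\delta\le n^{-\gamma}$ has error $\lfloor n/5\rfloor$. Always answering 0 achieves the same error. The Laplace mechanism has error $O(n^\gamma)$. This separation is *equivalent* to coNP ⊄ MA (Theorem 6). When each record is a single bit, the lower bound is $n^{1-\gamma}$ (Theorem 11).

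- **Constant $\varepsilon$.** There are tasks that are efficiently solvable with $\varepsilon=\ln 2$ and $\delta=0$, for which certified pure privacy needs $\varepsilon>n^{1-\gamma}$. Certified privacy with $\varepsilon=1$ needs $\delta>2^{-n^\gamma}$ (Theorem 13).

- **Statistical tasks.** Assume also the decisional linear assumption in bilinear groups. Then some task on independent samples is efficiently solvable with pure privacy, but by no certified program with any polynomial number $n$ of samples. This holds even for large $\varepsilon$ and $\delta=1/(4n)$ (Theorem 16).

- **Programming languages.** Assume prBPP = prP. Some recursively enumerable set of private polynomial-time programs answers every polynomial-time sensitivity-one query if and only if there is a p-optimal proof system (Theorem 17). Such proof systems are conjectured not to exist [KP89].

All the lower bounds follow one plan. From a formula $\phi$ we build a task whose accuracy can be measured by sampling. If $\phi$ is unsatisfiable, an explicit efficient program solves the task privately. If $\phi$ is satisfiable, no efficient program does. A privacy proof for *any* accurate program is therefore a refutation of $\phi$. The main difficulty is to make the explicit program private on all datasets, including malformed ones, using only the fact that $\phi$ is unsatisfiable.

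**The relation to privacy wrappers.** A wrapper receives an untrusted query. It must always be private, and it must be accurate when the query has low sensitivity [JR13, LLRV23]. Linder, Raskhodnikova, Smith and Steinke [LRSS25] give wrappers that evaluate the query about $n^{O(\varepsilon^{-1}\log(1/\delta))}$ times, and prove matching lower bounds for black-box access. We show that a wrapper cannot run in polynomial time even when it is given the source code (Corollary 10). Their upper bound also suggests why Sections 3 and 4 need $\varepsilon^{-1}\log(1/\delta)$ to be large. Section 5 has no such restriction.

## 2 Preliminaries

Formulas are 3-CNFs, and $|\phi|$ is the length of $\phi$. Constants in exponents are rational.

### 2.1 Circuits and differential privacy

We use the model of [GNP20]. A *mechanism* is a randomized Boolean circuit $\psi$ whose input is a dataset of $n$ records, each a bit string of fixed length. Two datasets are *neighbors* if they differ in at most one record. The mechanism is *$(\varepsilon,\delta)$-private* if, for all neighbors $x,x'$ and all events $E$,
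$$\Pr[\psi(x)\in E]\le e^\varepsilon\Pr[\psi(x')\in E]+\delta .$$
We omit $\delta$ when it is zero. If $x$ and $x'$ differ in at most $k$ records, applying the definition $k$ times gives
$$\Pr[\psi(x)\in E]\le \Pr[\psi(x')\in E]+k(\varepsilon+\delta),\tag{1}$$
$$\Pr[\psi(x)\in E]\le e^{k\varepsilon}\big(\Pr[\psi(x')\in E]+k\delta\big).\tag{2}$$

A *query* is a deterministic circuit $q$ with integer values in $[-n,n]$. It has *sensitivity one* if $|q(x)-q(x')|\le1$ for all neighbors. A mechanism is *$\alpha$-accurate* for $q$ if, for every $x$, we have $|\psi(x)-q(x)|<\alpha$ with probability at least $2/3$.

The Laplace mechanism has a standard implementation as a circuit.

**Lemma 1.** Given a query $q$ and a rational $e^\varepsilon$ with $1/(2n)\le\varepsilon\le1$, one can construct a mechanism $\mathrm{Lap}(q,\varepsilon)$ in polynomial time. It is $O(1/\varepsilon)$-accurate for $q$, and it is $\varepsilon$-private if $q$ has sensitivity one.

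*Proof.* Consider the distribution on the integers $-2n<z\le 2n$ with weights $e^{-\varepsilon|z|/2}$. Every probability is at least $2^{-O(n)}$. We can therefore round the probabilities to $O(n)$ binary digits while keeping the ratio of cyclically adjacent ones at most $e^\varepsilon$. Sample $z$ from the rounded distribution and output the representative of $q(x)+z$ modulo $4n$ in $(-2n,2n]$. ∎

### 2.2 Verifiers and certificates

**Definition 2.** A *verifier* is a probabilistic polynomial-time algorithm $V$. Its input consists of a mechanism $\psi$, rationals $e^{\varepsilon_0}$ and $\delta_0$, and a certificate $\pi$. It is *sound* if it accepts with probability at most $1/3$ whenever $\psi$ is not $(\varepsilon_0,\delta_0)$-private.

We say that $\psi$ is *$s$-certified at $(\varepsilon,\delta)$* if $V$ accepts some input $(\psi,e^{\varepsilon_0},\delta_0,\pi)$ with probability at least $2/3$, where $\varepsilon_0\le\varepsilon$, $\delta_0\le\delta$, and the input has length at most $s$.

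**Remark 3.** The definition covers type checkers, program logics and proof assistants, with derivations or execution logs as certificates. Our lower bounds do nothing with a mechanism except run it. They therefore also apply to programs with loops or continuous noise that can be sampled efficiently with small error, if running time is counted as size.

The hard tasks must depend on the verifier. Indeed, the privacy of any one uniform private algorithm can be added to a verifier as an axiom.

### 2.3 The class MA

A language is in MA if its members have polynomial-length proofs that a probabilistic polynomial-time algorithm can check with bounded error. If coNP ⊆ MA, the polynomial hierarchy collapses [BHZ87].

A *test* is a randomized polynomial-time experiment that draws a dataset, runs a given mechanism on it, and passes or fails the output.

**Lemma 4.** Suppose that each formula $\phi$ determines, in polynomial time, a list of tests and parameters $(\varepsilon,\delta)$. The parameters may also depend on the number of records that the mechanism reads. Suppose further that:

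> For every polynomial $s$ and every sufficiently long satisfiable $\phi$, the list contains a test that no $(2\varepsilon,2\delta)$-private mechanism of size at most $s(|\phi|)$ passes with probability above $0.6$.

Assume coNP ⊄ MA. Then for every sound verifier and every polynomial $s$, there are infinitely many unsatisfiable $\phi$ whose list contains a test that no mechanism $s(|\phi|)$-certified at $(\varepsilon,\delta)$ passes with probability at least $2/3$.

*Proof.* Suppose that the conclusion fails for $V$ and $s$. We give an MA proof system for unsatisfiability.

For each test, the proof contains a tuple $(\psi,e^{\varepsilon_0},\delta_0,\pi)$ of length at most $s(|\phi|)$. The checker compares $e^{\varepsilon_0}$ with a fixed rational in $[e^\varepsilon,e^{2\varepsilon}]$ and $\delta_0$ with a fixed rational in $[\delta,2\delta]$. It runs $V$ polynomially many times and requires a majority of acceptances. It runs the test polynomially many times and requires a pass rate of at least $0.63$.

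All but finitely many unsatisfiable formulas have a proof that is accepted with high probability. Now let $\phi$ be long and satisfiable, and consider the test given by the hypothesis. If the mechanism supplied for it is $(2\varepsilon,2\delta)$-private, its pass rate is too low with high probability. Otherwise the parameter check or $V$ rejects it. After hard-wiring the finitely many exceptions, we obtain coNP ⊆ MA. ∎

### 2.4 Hard problems on linear codes

A *code* is a linear subspace $C\subseteq\mathbb F_2^N$. Its *distance* is the least weight of a nonzero word. A *marked code* is a code together with a linear map $\ell:C\to\mathbb F_2$. Its distance is the least weight of a word $c$ with $\ell(c)=1$. An empty minimum is infinite.

We use two recent hardness results.

**Theorem 5** ((a) Song, see [Gao26, Theorem 1.1]; (b) Hair and Sahai [HS26, Theorem 1.6])**.** Fix $0<\eta<1$. There are deterministic polynomial-time algorithms that map a formula $\phi$ to (a) a marked code and (b) a code. In each case the output has some length $N\ge2$. Its distance is at most $N^\eta$ if $\phi$ is satisfiable, and at least $N^{1-\eta}$ otherwise.

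The sources state a gap between a threshold $R\ge1$ and $N^{1-\eta}R$. If $R>N^\eta$, the answer depends only on whether the distance is finite, which linear algebra decides. Such instances, and other trivial ones, can be replaced by fixed instances of length two. Part (a) is stated there for the least weight of a solution to $Hc=u$. This is the distance of the code $\{c:Hc\in\{0,u\}\}$, marked by setting $\ell(c)=1$ when $Hc=u$.

The tensor product $C\otimes C'$ consists of the matrices with columns in $C$ and rows in $C'$. Distances multiply under this product.

The same holds for marked codes, with the mark $\ell\otimes\ell'$. To see this, take a matrix of mark 1 and apply $\ell'$ to each row. The result is a word of $C$ with mark 1. So the number of rows of mark 1 is at least the distance of $(C,\ell)$, and each of them has weight at least the distance of $(C',\ell')$. A product $c\otimes c'$ attains this bound.

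## 3 The cost of certifying low-sensitivity queries

In this section we prove our main theorem.

**Theorem 6.** Fix $0<\gamma<1$. The following are equivalent.

1. coNP ⊄ MA.
2. There is a constant $\kappa$ such that the following holds for every sound verifier and every polynomial $s$. For infinitely many $n$ there is a sensitivity-one query $q$ on $n$ records, of size at most $n^\kappa$ and with $|q(x)|\le\lfloor n/5\rfloor$ for all $x$, for which no mechanism $s(n)$-certified at $(n^{-\gamma},n^{-\gamma})$ is $\lfloor n/5\rfloor$-accurate.

### 3.1 Certification is free if coNP ⊆ MA

Having sensitivity one is a coNP property of $q$. Suppose that coNP ⊆ MA, and let a certificate consist of $q$ and an MA proof of this property. The verifier checks the proof and checks that the mechanism is $\mathrm{Lap}(q,\varepsilon_0)$.

This verifier is sound, and it certifies an $O(n^\gamma)$-accurate mechanism for every sensitivity-one query. Hence statement 2 implies statement 1. The next three subsections prove the converse.

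### 3.2 Codes with blocks

We first enlarge the gap in Theorem 5(a), using the distance amplification of Alon et al. [ABNNR92].

**Lemma 7.** For every $0<\gamma<1$ there are constants $b,n_0$ and a polynomial-time algorithm with the following property. Given $\phi$ and $1^n$ with $n\ge\max(|\phi|^b,n_0)$, it outputs a marked code $(C,\ell)$ whose coordinates are partitioned into equal blocks $B_1,\dots,B_n$, such that:

- if $\phi$ is satisfiable, some $c\in C$ with $\ell(c)=1$ is nonzero on at most $n^\gamma$ blocks;
- if $\phi$ is unsatisfiable, every $c\in C$ with $\ell(c)=1$ is nonzero on at least $0.9n$ blocks.

*Proof.* Apply Theorem 5(a) with a constant $\eta$ to be chosen, and take $b,n_0$ large enough that $n\ge N^{1/\eta}$. Take the largest tensor power of length at most $n$, and pad it with zero coordinates to length $n$. Before padding its length exceeds $n/N\ge n^{1-\eta}$. Its distance is therefore at most $n^\eta$ in the satisfiable case, and at least $n^{(1-\eta)^2}\ge n^{1-2\eta}$ in the other case.

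Next take a power of an explicit constant-degree expander on $[n]$ [AB09, Chapter 21]. We obtain a $D$-regular multigraph whose nontrivial normalized eigenvalues have absolute value at most $\xi$, where
$$\xi^2\le n^{-2\eta}/10\qquad\text{and}\qquad D=O(n^{a\eta})$$
for an absolute constant $a$. Let block $B_v$ contain one copy of a coordinate for each edge that joins this coordinate to $v$. The mark is unchanged. A word with support $S$ becomes a word that is nonzero exactly on the blocks adjacent to $S$.

In the satisfiable case there are at most $Dn^\eta$ such blocks. This is at most $n^\gamma$ for $\eta\le\gamma/(a+2)$ and large $n$.

In the unsatisfiable case let $U$ be the set of blocks not adjacent to $S$. The expander mixing lemma gives $|S||U|/n\le\xi\sqrt{|S||U|}$. Hence $|U|\le\xi^2n^2/|S|\le n/10$. ∎

### 3.3 The query

One might give each individual a block of a codeword $c$ and ask for $\ell(c)$. But a private mechanism must tolerate corrupted records, and $C$ has no evident efficient decoder. We instead give each individual several rows of a symmetric matrix, so that records can be checked against one another. This device comes from the verifiable secret sharing of Cramer, Damgård and Maurer [CDM00].

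Fix an output of Lemma 7. The record of individual $v$ is a list of codewords $W_i\in C$, one for each $i\in B_v$. Codewords are written in a basis of $C$, so every bit string of the right length is a record. A dataset is thus an arbitrary square matrix $W$ with rows in $C$.

Individuals $u$ and $v$, possibly equal, *conflict* if $W_{ij}\ne W_{ji}$ for some $i\in B_u$ and $j\in B_v$. The *conflict graph* has an edge $uv$ for each conflict with $u\ne v$. It also joins each self-conflicting $v$ to a leaf of its own. Let $\nu(W)$ be the size of a maximum matching in this graph.

For $T\subseteq[n]$, a *decoder for $T$* is a vector $y$ supported on the blocks of $T$ such that $y\cdot c=\ell(c)$ for all $c\in C$.

Put $r=\lfloor n/5\rfloor$. The query $q_\phi$ is computed as follows.

1. Find a maximum matching of the conflict graph. If $\nu(W)\ge r$, output 0.
2. Let $T$ be the set of unmatched individuals. Find a decoder $y$ for $T$ by Gaussian elimination. If there is none, output 0.
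3. Compute the *secret* $\sigma(W)=\sum_i y_i\,\ell(W_i)\in\mathbb F_2$, and output $(-1)^{\sigma(W)}(r-\nu(W))$.

A circuit for $q_\phi$ can be constructed in time polynomial in $n$.

**Lemma 8.** Let $\phi$ be unsatisfiable and let $W,W'$ be neighbors. Then $|\nu(W)-\nu(W')|\le1$. If both numbers are below $r$, then both secrets are defined and $\sigma(W)=\sigma(W')$. Consequently $q_\phi$ has sensitivity one.

*Proof.* Suppose that $W$ and $W'$ differ only in the record of $v$. Their conflict graphs become equal when $v$ is deleted. Deleting a vertex lowers the matching number by zero or one, which gives the first claim.

Every set $T$ that omits fewer than $0.9n$ individuals has a decoder. Indeed, by Lemma 7, $\ell$ vanishes on every codeword that vanishes on the blocks of $T$. So $\ell$ is a linear function of the coordinates in those blocks. In particular, step 2 always finds a decoder.

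The set $T$ in step 2 contains no conflict, because the matching is maximal. Hence any two decoders $y,z$ for $T$ give the same secret:
$$\sum_i y_i\,\ell(W_i)=\sum_{i,j}y_iz_jW_{ij}=\sum_{i,j}y_iz_jW_{ji}=\sum_j z_j\,\ell(W_j).\tag{3}$$

Now suppose that $\nu(W),\nu(W')<r$, and let $T,T'$ be the two unmatched sets. The set $(T\cap T')\setminus\{v\}$ omits at most $4(r-1)+1<0.9n$ individuals, so it has a decoder $z$. This is a decoder for both $T$ and $T'$, and it is supported on rows where $W$ and $W'$ agree. By (3), $\sigma(W)=\sigma(W')$.

In this case the two outputs have the same sign and differ by at most one. If exactly one matching number is below $r$, the outputs are $\pm1$ and $0$. If neither is, both outputs are $0$. ∎

### 3.4 Privacy and accuracy refute the formula

Let $\mathcal S$ be the set of symmetric matrices with rows in $C$. It is a linear space with an efficiently computable basis, so it can be sampled uniformly.

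On $\mathcal S$ there are no conflicts, and a decoder for $[n]$ always exists. Thus, whether or not $\phi$ is satisfiable, $\sigma$ is linear on $\mathcal S$ and $q_\phi(W)=(-1)^{\sigma(W)}r$ there.

The *sign test* draws $W$ uniformly from $\mathcal S$ and passes if $(-1)^{\sigma(W)}\psi(W)>0$. Every mechanism that is $r$-accurate for $q_\phi$ passes with probability at least $2/3$.

**Lemma 9.** Suppose that some $c\in C$ with $\ell(c)=1$ is nonzero on at most $k$ blocks. Then an $(\varepsilon,\delta)$-private mechanism passes the sign test with probability at most $\frac12+\frac k2(\varepsilon+\delta)$.

*Proof.* The matrix $cc^{\mathsf T}$ is in $\mathcal S$. Its $i$-th row is $c_i\,c$, so its secret is $\sum_iy_ic_i\,\ell(c)=\ell(c)^2=1$. Thus $W$ and $W'=W+cc^{\mathsf T}$ have opposite secrets and differ in at most $k$ records.

The passing outputs for $W$ and for $W'$ are disjoint. By (1), the two passing probabilities sum to at most $1+k(\varepsilon+\delta)$. If $W$ is uniform in $\mathcal S$ then so is $W'$, and the lemma follows by averaging. ∎

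*Proof of Theorem 6.* Assume coNP ⊄ MA. Apply Lemma 7 with exponent $\gamma/2$ and $n=\max(|\phi|^b,n_0)$, and set $\varepsilon=\delta=n^{-\gamma}$. If $\phi$ is satisfiable, Lemma 9 shows that a $(2\varepsilon,2\delta)$-private mechanism passes the sign test with probability at most $\frac12+2n^{-\gamma/2}$.

By Lemma 4, for infinitely many unsatisfiable $\phi$ no $s(n)$-certified mechanism passes with probability $2/3$. For these $\phi$, no such mechanism is $r$-accurate for $q_\phi$. By Lemma 8, $q_\phi$ has sensitivity one. ∎

**Corollary 10.** Fix $0<\gamma<1$. Unless NP ⊆ BPP, no randomized polynomial-time algorithm $A(q,x)$ is both $(n^{-\gamma},n^{-\gamma})$-private in $x$ for every query $q$, and $\lfloor n/5\rfloor$-accurate whenever $q$ has sensitivity one.

*Proof.* Run the sign test on $A(q_\phi,\cdot)$. It passes with probability at least $2/3$ if $\phi$ is unsatisfiable, and at most $\frac12+o(1)$ otherwise. ∎

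### 3.5 Hardness for one-bit records

The records above have polynomial length. Almost the same bound holds for the smallest possible records.

**Theorem 11.** Fix $0<\gamma<1$ and assume coNP ⊄ MA. There is a constant $\kappa$ such that the following holds for every sound verifier and every polynomial $s$. For infinitely many $n$ there is a sensitivity-one query on $\{0,1\}^n$, of size at most $n^\kappa$, for which no mechanism $s(n)$-certified at $(n^{-\gamma},n^{-\gamma})$ is $n^{1-\gamma}$-accurate.

Abbe, Sandon and Sprumont [ASS26] showed that tensor products of arbitrary codes can be decoded efficiently. We include a proof of the slightly weaker form that we need.

**Lemma 12.** Fix $t\ge2$. Given a code $C$ and a number $K\ge2$ that is at most its distance, one can decode $C^{\otimes t}$ from fewer than $(K/2)^{t-1}/t$ errors in polynomial time.

*Proof.* Put $h=K/2$. For $j=1,\dots,t$, process each line of the array in direction $j$. If the line has fewer than $h$ erasures and its other entries agree with a word of $C$, replace it by that word, which is unique. Otherwise erase the whole line.

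A line is replaced by a wrong word only if it had more than $h$ wrong entries. It is erased only if it had at least $h$ erasures or at least one wrong entry.

Fix a position $(i_1,\dots,i_t)$. Among the positions that begin with $i_1,\dots,i_j$, let $f_j$ count the wrong entries and $g_j$ the erasures after round $j$. Each line in direction $j$ that begins with $i_1,\dots,i_{j-1}$ contains exactly one of these positions. Hence
$$f_j\le f_{j-1}/h,\qquad g_j\le g_{j-1}/h+f_{j-1}.$$
Since $g_0=0$, induction gives $f_t\le f_0h^{-t}<1$ and $g_t\le tf_0h^{1-t}<1$. So the entry at the chosen position ends up correct. ∎

*Proof of Theorem 11.* Apply Theorem 5(b) with $\eta=\gamma/3$. By passing to a tensor power we may assume $N\ge|\phi|$. Set
$$t=\lceil3/\gamma\rceil,\qquad n=N^t,\qquad K=\lceil N^{1-\eta}\rceil,\qquad r=\lfloor(K/2)^{t-1}/t\rfloor .$$
Then $r=\Omega(n^{1-2\gamma/3})$, so $r\ge n^{1-\gamma}$ for long $\phi$.

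For $i\in[N]$, the query $q_i$ runs the algorithm of Lemma 12 on $x\in\{0,1\}^n$. If the result is a word $W\in C^{\otimes t}$ at distance $\Delta<r$ from $x$, it outputs $(-1)^{W_{i,\dots,i}}(r-\Delta)$. Otherwise it outputs 0.

Suppose that $\phi$ is unsatisfiable. Then every $x$ at distance less than $r$ from $C^{\otimes t}$ is decoded. Two neighbors of this kind decode to the same word, because $C^{\otimes t}$ has distance at least $K^t\ge2r$. So each $q_i$ has sensitivity one.

Test $i$ draws $W$ uniformly from $C^{\otimes t}$ and passes if $(-1)^{W_{i,\dots,i}}\psi(W)>0$. For long unsatisfiable $\phi$, a mechanism that is $n^{1-\gamma}$-accurate for $q_i$ passes with probability at least $2/3$.

If $\phi$ is satisfiable, take a nonzero $c\in C$ of weight at most $N^\eta$, and an index $i$ with $c_i=1$. Adding $c^{\otimes t}$ flips $W_{i,\dots,i}$ and changes at most $n^{\gamma/3}$ records. As in Lemma 9, a $(2n^{-\gamma},2n^{-\gamma})$-private mechanism passes test $i$ with probability at most $\frac12+o(1)$. Lemma 4 completes the proof. ∎

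## 4 On the cost of certification for constant $\varepsilon$

When the output is long, the separation extends to constant and even polynomially large $\varepsilon$.

**Theorem 13.** Fix $\beta\ge0$ and $0<\gamma<1$ with $\beta+\gamma\le1$, and assume coNP ⊄ MA. There is a constant $\kappa$ such that the following holds for every sound verifier and every polynomial $s$. For infinitely many $n$ there are a linear space $\mathcal X$ of datasets with $n$ records and a linear map $\sigma:\mathcal X\to\mathbb F_2^{\lfloor n/10\rfloor}$ such that:

1. a $(\ln2)$-private mechanism of size at most $n^\kappa$ outputs $\sigma(x)$ with probability $1-2^{-\Omega(n)}$ for every $x\in\mathcal X$;
2. no mechanism $s(n)$-certified at $(n^\beta,2^{-n^{\beta+\gamma}})$ outputs $\sigma(x)$ with probability at least $2/3$ for uniform $x\in\mathcal X$.

As always, privacy is required on all datasets, including those outside $\mathcal X$.

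The upper bound uses a pure form of propose-test-release [DL09]. A similar mixture appears in [PP26].

**Lemma 14.** Let $m$ be a nonnegative sensitivity-one query, and let $A$ be a mechanism with outputs in $\{0,1\}^d$, where $d\ge1$. Suppose that $A(x)$ and $A(x')$ are identically distributed whenever $x,x'$ are neighbors with $m(x),m(x')\ge1$. Then there is a $(\ln2)$-private mechanism whose output on $x$ is within total variation distance $2^{d-m(x)}$ of $A(x)$. Its size is polynomial in the sizes of $m$ and $A$.

*Proof.* Define
$$p_0=0,\qquad p_j=2^{j-d-1}\ \ (1\le j\le d),\qquad p_j=1-2^{d-j-1}\ \ (j\ge d).$$
With probability $p_{m(x)}$ output $A(x)$, and otherwise output a uniform string. The bound on the distance is immediate.

For $j\ge1$, the numbers $p_j$ and $p_{j+1}$ are within a factor of two, and so are $1-p_j$ and $1-p_{j+1}$. This proves privacy for neighbors on which $m$ is positive.

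If $m(x)=0$, each output has probability $2^{-d}$ on $x$. A neighbor $x'$ has $p_{m(x')}\le2^{-d}$, so on $x'$ each output has probability between $2^{-d-1}$ and $2^{-d+1}$. ∎

*Proof of Theorem 13.* Take the code used for Theorem 6, and let $k=n^{\gamma/2}$ and $d=\lfloor n/10\rfloor$. A dataset now consists of $d$ matrices, and individual $v$ holds the rows $B_v$ of each. Let $\mathcal X=\mathcal S^d$, and let $\sigma$ list the $d$ secrets.

Say that two individuals conflict if they conflict in any of the matrices. Let $m=\max(\lfloor n/5\rfloor-\nu,0)$, and let $A$ compute all $d$ secrets with a decoder for the unmatched set. When $\phi$ is unsatisfiable, the proof of Lemma 8 shows that $m$ and $A$ satisfy the hypothesis of Lemma 14. On $\mathcal X$ we have $m=\lfloor n/5\rfloor$, which gives statement 1.

Now let $\phi$ be satisfiable, and take $c$ as in Lemma 9. For $u\in\mathbb F_2^d$ put $\Delta_u=(u_1cc^{\mathsf T},\dots,u_dcc^{\mathsf T})$. Adding $\Delta_u$ adds $u$ to $\sigma$ and changes at most $k$ records.

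Let $\psi$ be $(2\varepsilon,2\delta)$-private, where $\varepsilon=n^\beta$ and $\delta=2^{-n^{\beta+\gamma}}$. For independent uniform $x\in\mathcal X$ and $u\in\mathbb F_2^d$, inequality (2) gives
$$\begin{aligned}
\Pr[\psi(x)=\sigma(x)]&=\Pr[\psi(x+\Delta_u)=\sigma(x)+u]\\
&\le e^{2k\varepsilon}\big(\Pr[\psi(x)=\sigma(x)+u]+2k\delta\big)\\
&\le e^{2k\varepsilon}\big(2^{-d}+2k\delta\big).
\end{aligned}$$
This tends to zero, because $k\varepsilon=n^{\beta+\gamma/2}$. Lemma 4 now gives statement 2 for infinitely many unsatisfiable $\phi$. ∎

## 5 Uncertifiability of a statistical task

A *statistical task* is a family of distributions on records, each with a set of correct outputs. A mechanism *solves* the task if, for every distribution in the family, it maps independent samples to a correct output with probability at least $2/3$.

For such tasks one might hope to pay for certification with extra data. Subsample-and-aggregate [NRS07] achieves this for one-bit outputs, since its privacy proof does not depend on the underlying algorithm. We show that it is impossible in general. This section does not use Theorem 5.

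**Assumption 15.** The following exist, with security parameter $\lambda$ and security against polynomial-size circuits.

1. A perfectly correct signature scheme that is existentially unforgeable under chosen-message attack.
2. A noninteractive witness-indistinguishable proof system (NIWI) for NP, with no setup, perfect completeness and perfect soundness.
3. A noninteractive proof system for NP whose reference string comes from one of two generators, Hide and Bind, with computationally indistinguishable outputs. Under every output of Hide, honest proofs are accepted with probability at least $1-2^{-\lambda}$, and their distribution does not depend on the witness. Bind also produces a key that efficiently extracts a witness from every accepted proof.

Signatures follow from one-way functions. Groth, Ostrovsky and Sahai [GOS12] construct the two proof systems from the decisional linear assumption in verifiable bilinear groups. The prover in item 3 draws uniform field elements. A circuit can draw these by bounded rejection sampling. Failure of the sampling is independent of the witness, so witness independence remains exact.

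**Theorem 16.** Suppose that Assumption 15 holds and that coNP ⊄ MA. There is a constant $\kappa$ such that the following holds for every sound verifier and every polynomial $s$. For infinitely many $\lambda$ there is a statistical task such that:

1. a $(\ln2)$-private mechanism of size at most $\lambda^\kappa$ solves it;
2. for every $n$, no mechanism on $n$ samples that is $s(\lambda)$-certified at $(\lambda/4,\,1/(4n))$ solves it.

The value of $\delta$ is optimal up to a constant factor for our task. One sample suffices without privacy, and reading a single random sample is evidently $(0,1/n)$-private.

The task is to prove knowledge of a signature, as in the work of Bun, Chen and Vadhan [BCV16]. We add a disjunction in the style of Feige, Lapidot and Shamir [FLS99], which makes privacy depend on $\phi$.

### 5.1 The task and its private solution

Let $\lambda=|\phi|$. A *header* is a triple $\theta=(\mathit{crs},\mathit{vk},\rho)$. It is *valid* if $\rho$ is an accepted NIWI proof of the statement

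> $\mathit{crs}$ is an output of Hide, or $\phi$ is satisfiable.

A record is a triple $(\theta,\tau,\mathit{sig})$ with $\tau\in\{0,1\}^\lambda$. It is *valid* if $\theta$ is valid and $\mathit{sig}$ is a signature on $\tau$ under $\mathit{vk}$.

An *honest setup* draws $\mathit{crs}$ from Hide, proves the statement using the coins of Hide, and draws signing keys $(\mathit{vk},\mathit{sk})$. Each outcome of the setup defines one distribution of the task. A sample from it consists of $\theta$, a uniform $\tau$, and a signature on $\tau$. A correct output is a proof, accepted under $\mathit{crs}$, that some message has a valid signature under $\mathit{vk}$. Let $d=\mathrm{poly}(\lambda)$ be the length of these proofs.

Suppose that $\phi$ is unsatisfiable, and take $n=2(d+\lambda)$ samples. Let $h(x)$ be the largest number of valid records in $x$ that share a header, and put $m(x)=\max(h(x)-n/2,0)$. This query has sensitivity one. When $m(x)\ge1$, let $A(x)$ run the prover, taking as its witness the first valid record with the majority header.

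Let $x,x'$ be neighbors with $m(x),m(x')\ge1$. The majority header of $x$ occurs in at least $n/2$ valid records of $x'$. It is therefore also the majority header of $x'$. Since the NIWI is perfectly sound and $\phi$ is unsatisfiable, the reference string in this header is an output of Hide. So $A(x)$ and $A(x')$ are identically distributed.

Lemma 14 now gives a $(\ln2)$-private mechanism. On samples from the task we have $m=d+\lambda$, so it fails with probability at most $2^{1-\lambda}$. This proves statement 1 for every unsatisfiable $\phi$ of length at least 3.

### 5.2 Hardness

The test runs an honest setup, draws as many samples as $\psi$ reads, and checks that the output is correct. A mechanism that solves the task passes with probability at least $2/3$. By Lemma 4, statement 2 follows from the next claim.

**Claim.** For every polynomial $s$ and every sufficiently long satisfiable $\phi$, no $(\lambda/2,1/(2n))$-private mechanism on $n$ samples, of size at most $s(\lambda)$, passes with probability above $0.6$.

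*Proof.* Suppose that there are counterexamples for infinitely many $\lambda$. For each such $\lambda$ fix $\phi$, a satisfying assignment, and $\psi$. These serve as advice to the circuits below.

We change the test in two steps. First, produce $\rho$ from the satisfying assignment. The coins of Hide are then no longer needed, so in the second step we replace Hide by Bind. By witness indistinguishability and the indistinguishability of the generators, each step changes the passing probability negligibly.

In the changed test, the extraction key turns a passing output into a message $\tau^*$ with a valid signature. Let $\tau_1,\dots,\tau_n$ be the messages in the samples. The changed test can be run using only $\mathit{vk}$ and a signing oracle. By unforgeability, the probability that it passes with $\tau^*\notin\{\tau_1,\dots,\tau_n\}$ is negligible.

Fix $i$. Once the setup, the extraction key and the dataset are fixed, "$\tau^*=\tau_i$" is an event about the output of $\psi$. Replace the $i$-th record by the all-zero string. The output is then independent of $\tau_i$, even given the setup and the key, so on average the event has probability at most $2^{-\lambda}$. Applying privacy to each fixed dataset and averaging gives
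$$\Pr[\tau^*=\tau_i]\le e^{\lambda/2}2^{-\lambda}+\frac1{2n}.$$
Summing over $i$, where $n\le s(\lambda)$, bounds the passing probability by $\frac12+o(1)$. This is a contradiction. ∎

## 6 Programming languages for differential privacy

We now consider uniform programs, which are verified once for all input sizes. A machine is *clocked* if its description includes a polynomial bound on its running time.

A *program* is a clocked machine that, on input $1^n$, prints a mechanism on $n$ records. A *uniform query* is a clocked machine that, on every input $1^n$, prints a sensitivity-one query on $n$ records.

A *private language* is a recursively enumerable set of programs all of whose mechanisms are $(n^{-1/2},n^{-1/2})$-private. The exponent is fixed only for concreteness. The programs accepted by a sound type system form a private language, however long type checking takes. So do the programs that ZFC proves to be private, if ZFC is consistent.

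A *proof system* is a polynomial-time predicate $P(\phi,\pi)$ such that $\phi$ has an accepted *refutation* $\pi$ exactly when $\phi$ is unsatisfiable. It is *p-optimal* if the refutations of every other proof system can be translated into $P$-refutations in polynomial time.

**Theorem 17.** Assume prBPP = prP, that is, every promise problem solvable in randomized polynomial time is solvable in deterministic polynomial time. The following are equivalent.

1. There is a p-optimal proof system.
2. Some private language contains, for every uniform query, an $O(\sqrt n)$-accurate program.
3. Some private language contains, for every uniform query, a program that is $\lfloor n/5\rfloor$-accurate for all large $n$.

Say that $P$ *handles all sequences* if, whenever $1^j\mapsto\phi_j$ is a polynomial-time sequence of unsatisfiable formulas, $P$-refutations of $\phi_j$ can be computed in time polynomial in $j$. The following lemma is the reflection argument of Krajíček and Pudlák [KP89].

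**Lemma 18.** A p-optimal proof system exists if and only if some proof system handles all sequences.

*Proof.* Let $P$ be p-optimal. Given a sequence, extend $P$ to accept a tagged copy of $1^j$ as a refutation of $\phi_j$. Translating these refutations back shows that $P$ handles the sequence.

Conversely, let $P$ handle all sequences. For a clocked machine $Q$, let $R_{Q,j}$ be the Cook–Levin formula that is satisfiable exactly when $Q$ accepts some $(\phi,\pi)$ with $\phi$ satisfiable and $|\phi|,|\pi|\le j$.

A $P^*$-refutation of $\phi$ consists of $Q$, $1^j$, a string $\pi$ such that $|\phi|,|\pi|\le j$ and $Q$ accepts $(\phi,\pi)$, and a $P$-refutation of $R_{Q,j}$. It is padded so that these conditions can be checked in polynomial time. No satisfiable $\phi$ has such a refutation.

If $Q$ is a proof system, then $R_{Q,j}$ is a polynomial-time sequence of unsatisfiable formulas. So $Q$-refutations translate into $P^*$-refutations in polynomial time, and $P^*$ is p-optimal. ∎

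*Proof of Theorem 17.* Assume statement 1, and let $P$ handle all sequences. For a query $q$, let $\mathrm{Bad}(q)$ be a formula, computable in polynomial time, that is satisfiable exactly when $q$ fails to have sensitivity one.

The language has one program for each pair $(G,H)$ of clocked machines. If $G(1^n)$ is a query $q$ on $n$ records and $H(1^n)$ is a $P$-refutation of $\mathrm{Bad}(q)$, the program prints $\mathrm{Lap}(q,\varepsilon)$ for some $\varepsilon\in[\frac12n^{-1/2},n^{-1/2}]$. Otherwise it prints a constant circuit. Every such program is private, and a suitable $H$ exists for every uniform query $G$. This proves statement 2, which implies statement 3.

Now let $L$ be a language as in statement 3. Use Lemma 7 with exponent $1/4$, taking $n_0\ge10^4$. Since prBPP = prP, there is a deterministic polynomial-time algorithm that accepts $(\phi,1^n,\psi)$ if $\psi$ passes the sign test with probability at least $2/3$, and rejects if this probability is at most $0.6$.

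Define a $P$-refutation of $\phi$ to be either a truth table showing that $\phi$ is unsatisfiable, or the following data:

- a computation that enumerates a program $A$ into $L$;
- a string $1^n$ with $n\ge\max(|\phi|^b,n_0)$;
- the computation of $\psi=A(1^n)$, where the deterministic algorithm accepts $(\phi,1^n,\psi)$.

If $\phi$ is satisfiable, Lemma 9 bounds the passing probability of $\psi$ by $\frac12+n^{-1/4}\le0.6$. So $P$ is a proof system.

Let $\phi_j$ be a polynomial-time sequence of unsatisfiable formulas. Choose an integer $a\ge1$ such that $j^a\ge\max(|\phi_j|^b,n_0)$ for all $j\ge2$. Take the query $q_{\phi_j}$ when $n=j^a$ with $j\ge2$, and the zero query for all other $n$. By Lemma 8 this is a uniform query.

Hence one fixed program of $L$ is $\lfloor n/5\rfloor$-accurate for it at all large $n$. Running this program yields $P$-refutations of $\phi_j$ in polynomial time for all large $j$, and truth tables cover the remaining $j$. So $P$ handles all sequences, and Lemma 18 gives statement 1. ∎

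## 7 Related work

The complexity of verifying a given program was studied for loop-free programs in [GNP20], and for Boolean programs with loops by Bun, Gaboardi and Glinskih [BGG22]. Barthe et al. [BCJSV20] proved decidability for a class of programs with Laplace noise. Murtagh and Vadhan [MV16] proved that optimal composition is #P-complete. In all these problems the program or its components are part of the input. Our lower bounds range over every program for a task.

Cryptographic lower bounds for privacy, beginning with [DNRRV09], exhibit tasks that have no efficient private algorithm at all. Other work separates statistical from computational privacy [BCV16, GIKKM23], and privacy from replicability [BGH+23]. Our tasks do have efficient algorithms with pure statistical privacy. The only obstacle is the proof.

Hirahara [Hir22] used secret sharing to turn hardness of approximation into hardness of learning. Barta et al. [BIOW20] connected the hardness of code distance to witness encryption. Our use of a hard instance to define a samplable distribution is in the same spirit. What is new here is the query with global sensitivity one, and the observation that any certified accurate mechanism for it proves a lower bound on the distance of the code. The exponents in Sections 3 and 4 rely on the 2026 preprints cited in Theorem 5.

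Optimal proof systems are known to be related to complete problems for promise classes [KMT03] and to logics for polynomial time [CF10]. Theorem 17 is a counterpart of these results for privacy. Ilango [Ila25] combined NIWIs with the absence of optimal proof systems for a different purpose, namely to relax zero knowledge.

## 8 Conclusions and future work

**The expressiveness of verification.** Unless coNP ⊆ MA, every sound and efficient verifier excludes all accurate programs for some efficiently solvable private task. For sensitivity-one queries the loss is essentially the whole range of the query. A general-purpose tool must therefore restrict the tasks it supports, trust some of its inputs, or allow superpolynomial resources.

**Natural tasks.** Our tasks are built from codes and cryptographic proofs. We do not know whether certification has a cost for a standard problem, such as regression or a graph statistic under node privacy. Unconditional bounds for specific logics would also be of interest.

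**Weaker assumptions.** We leave open whether one-way functions can replace Assumption 15 in Theorem 16.

**Interactive verification.** Lemma 4 extends to verifiers with a constant number of rounds of interaction, with AM in place of MA. Polynomially many rounds escape our bounds, because the privacy of a circuit is decidable in PSPACE [GNP20] and IP = PSPACE. The resulting prover takes exponential time. It would be useful to identify classes of programs for which interaction helps an efficient prover.
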